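\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sc}{\mathbb{S}_c}
\newcommand{\al}{\alpha}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Unitarity of minimal submodules]{A short proof of unitarity of the
minimal submodules for rational Cherednik algebras of types $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary algebraic proof of the theorem of Feigin and Shramov on
unitarity of the minimal submodule in the polynomial representation of the
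rational Cherednik algebras of types $B$ and $D$. We write the Euler operator
as a diagonal operator plus a sum of Hermitian squares, and bound its
eigenvalues by looking at one monomial of an eigenvector. The proof covers a
slightly larger set of parameters. We also show, for any finite Coxeter group,
that unitarity of the minimal submodule implies convergence of the Gaussian
integral on it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a finite Coxeter group $W$ with root system $\RR\subset\R^N$, positive
roots $\RR_+$ and reflections $\sigma_\al$, and fix a $W$-invariant function
$c\colon\RR\to\R$. The rational Cherednik algebra $H_c(W)$ of \cite{EG} is the
algebra of operators on $\C[x]=\C[x_1,\ldots,x_N]$ generated by $W$, by
multiplications by polynomials, and by the Dunkl operators \cite{D}
$$
\nabla_\xi=\partial_\xi-\sum_{\al\in\RR_+}c(\al)\frac{(\al,\xi)}{(\al,x)}
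(1-\sigma_\al),\qquad \xi\in\R^N.
$$
We write $\nabla_i$ for $\nabla_{e_i}$.

The module $\C[x]$ has finite length, and any two of its non-zero submodules
meet non-trivially because they are ideals. Hence there is a simple submodule
$\Sc$ contained in every non-zero submodule. It is graded, and like any simple
lowest weight module it has a $W$-invariant Hermitian form $\beta$ with
$$
\beta(x_if,g)=\beta(f,\nabla_ig),
$$
for which different degrees are orthogonal and which is positive definite in the
lowest degree (see \cite[Proposition 2.2]{ESG}). One calls $\Sc$ \emph{unitary}
if $\beta$ is positive definite.

Cherednik asked whether $\Sc$ is unitary when $1/c$ is a degree of $W$, and he
observed that it would suffice to have
\begin{equation}\label{gauss}
\int_{\R^N}|f(x)|^2e^{-|x|^2/2}\prod_{\al\in\RR_+}|(\al,x)|^{-2c(\al)}\,dx<\infty
\quad\text{for all } f\in\Sc
\end{equation}
(see \cite[Section 4.6]{ESG}). Etingof and Stoica \cite{ESG} settled type $A$.
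For type $B_N$, $N\ge2$, let us write the parameters as
\begin{equation}\label{param}
c_1=c(e_i\pm e_j)=\frac1r,\qquad c_2=c(e_i)=\frac12-\frac sr.
\end{equation}
The main theorem of Feigin and Shramov \cite[Theorem 5.17]{FS} states that $\Sc$
is unitary for $D_N$ with $c=1/(2k)$, $k=1,\ldots,N-1$, and for $B_N$ in the
following cases:
\begin{itemize}
\item $r\in\{2,\ldots,N\}$, and $s\in\{0,\ldots,r-1\}$ or $s\ge r-1$;
\item $r\ge N+1$, and $s\in\{0,\ldots,N-1\}$ or $s>N-1$;
\item $r<0$ and $s<0$.
\end{itemize}
Their proof establishes \eqref{gauss}. It uses generators of certain invariant
ideals, a log resolution of the reflection arrangement, and estimates of
multiplicities along all the strata. Another approach is provided by the work of
Griffeth, who classified the unitary lowest weight modules for the groups
$G(\ell,1,N)$ in \cite{Gr1} and described the minimal submodule in \cite{Gr2}.
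It rests on non-symmetric Jack polynomials and intertwining operators.

In this paper we prove the whole theorem of Feigin and Shramov (see
Theorem~\ref{main}) using only the facts about $\Sc$ and $\beta$ recalled above.
The module $\Sc$ is unitary as soon as the Euler operator $E=\sum x_i\nabla_i$
has no negative eigenvalues on it. An eigenvalue of $E$ can be bounded from
below in terms of the exponents of any single monomial of the eigenvector. For
the monomial with the largest sum of squares of exponents, the vanishing
properties of $\Sc$ make this bound non-negative. We never need to find $\Sc$,
its generators or its lowest weight.

The ingredients have the following sources. Lemma~\ref{invariant} is due to
Feigin \cite[Theorem 1]{F}, and we repeat his computation. The inequalities of
Lemma~\ref{monomial} are difference conditions of Rogers--Ramanujan--Gordon
type. Such conditions label the Jack polynomial bases in \cite{FJMM} and, for
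the ideals used here, in \cite[Theorem 1.2]{Gr2}. Reading them off an extremal
monomial is the ``squeezing'' idea from the theory of the quantum Hall effect
(cf.\ \cite{BH}). Lemma~\ref{criterion} is an analogue of the criterion of
Enright, Howe and Wallach \cite{EHW} for highest weight modules of Lie groups;
for related necessary conditions for Cherednik algebras see
\cite[Section 3.1]{ESG} and \cite{Ciu}. Lemma~\ref{squares} adapts to type $B$
the classical expression of the sum of all transpositions through the Casimir
element of $\mathfrak{gl}_n$. Our contribution is to combine these into a direct
proof.

Section~\ref{sec:vanishing} deals with vanishing conditions and
Section~\ref{sec:euler} with the Euler operator. The theorem is deduced in
Section~\ref{sec:main}. Section~\ref{sec:gauss} is a supplement which is not
used in the proof. There we show that unitarity implies \eqref{gauss}, so the
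convergence on $\Sc$ obtained in \cite{FS} is recovered as well.

\section{Vanishing conditions}\label{sec:vanishing}

In this section we find subspaces on which the elements of $\Sc$ vanish, and we
see what this means for their monomials.

\begin{lemma}[\cite{F}]\label{invariant}
Let $L\subsetneq\R^N$ be a subspace such that the operator
$$
P\xi=\sum_{\al\in\RR_+,\ \al\perp L}2c(\al)\frac{(\al,\xi)}{(\al,\al)}\,\al
$$
is the orthogonal projection onto $L^\perp$. Then every element of $\Sc$
vanishes on $wL$ for all $w\in W$.
\end{lemma}

\begin{proof}
The polynomials vanishing on all $wL$ form a non-zero $W$-invariant ideal $I$.
Take $f\in I$ and a generic point $p\in L$. The value of
$(f-\sigma_\al f)/(\al,x)$ at $p$ is $0$ if $\al\not\perp L$, and it is
$2\partial_\al f(p)/(\al,\al)$ if $\al\perp L$. Therefore
$\nabla_\xi f(p)=\partial_{\xi-P\xi}f(p)$, which is zero since $\xi-P\xi\in L$.
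So $\nabla_\xi f$ vanishes on $L$, and by $W$-equivariance on every $wL$. Thus
$I$ is a submodule, and $\Sc\subset I$.
\end{proof}

For a monomial $x^a=x_1^{a_1}\cdots x_N^{a_N}$ and an integer $m\ge0$ we put
$$
\mu_m=\#\{i\mid a_i=m\},\qquad \nu_m=\#\{i\mid a_i<m\}=\mu_0+\ldots+\mu_{m-1}.
$$

\begin{lemma}\label{monomial}
Let $W=B_N$ with parameters \eqref{param}. Let $f\in\Sc$ be non-zero, and either
even or odd in each variable. Among the monomials occurring in $f$ choose $x^a$
with $\sum a_i^2$ maximal.
\begin{enumerate}
\item[(i)] If $s\in\{0,\ldots,N-1\}$, then $\mu_0\le s$.
\item[(ii)] If $r\in\{2,\ldots,N\}$, then $\mu_m+\mu_{m+1}\le r-1$ for all
$m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $L=\{x_1=\ldots=x_{s+1}=0\}$ we have
$$
P\xi=(2sc_1+2c_2)\sum_{i\le s+1}\xi_ie_i,
$$
and $2sc_1+2c_2=1$. By Lemma~\ref{invariant}, $f$ becomes zero when any $s+1$
variables are set to zero. So no monomial of $f$ omits $s+1$ variables.

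(ii) For $L=\{x_1=\ldots=x_r\}$ we have
$$
P\xi=c_1\sum_{i<j\le r}(\xi_i-\xi_j)(e_i-e_j)
=\sum_{i\le r}\Big(\xi_i-\frac{\xi_1+\ldots+\xi_r}{r}\Big)e_i.
$$
By Lemma~\ref{invariant}, $f$ becomes zero when any $r$ variables are set equal.
Suppose that $a_i\in\{m,m+1\}$ for all $i$ in a set $S$ of size $r$, and set the
variables $x_i$, $i\in S$, equal. Since $x^a$ has to cancel, $f$ contains a
monomial $x^{a+d}$, where $d\ne0$ is supported on $S$ and $\sum d_i=0$. All
$d_i$ are even by the parity assumption. Using $\sum d_i=0$ we get
$$
\sum_i(a_i+d_i)^2-\sum_ia_i^2=\sum_{i\in S}d_i(d_i+2a_i-2m-1)
=\sum_{i\in S}d_i(d_i\pm1)>0,
$$
which contradicts the choice of $a$.
\end{proof}

\section{The Euler operator}\label{sec:euler}

In this section we reduce unitarity to a property of the operator
\begin{equation}\label{euler}
E=\sum_{i=1}^Nx_i\nabla_i
=\sum_{i=1}^Nx_i\partial_i-\sum_{\al\in\RR_+}c(\al)(1-\sigma_\al),
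\end{equation}
and then compute this operator in type $B$. Note that $E$ commutes with $W$.

\begin{lemma}\label{criterion}
If $E$ has no negative eigenvalues on $\Sc$, then $\Sc$ is unitary.
\end{lemma}

\begin{proof}
The $W$-isotypic components of the graded pieces of $\Sc$ are pairwise
orthogonal for $\beta$, and by \eqref{euler} the operator $E$ acts on each of
them by a real scalar. We show by induction on the degree that $\beta$ is
positive definite on them. This holds in the lowest degree. Let $f\ne0$ lie in a
component of higher degree, with $Ef=\lambda f$. Not all $\nabla_if$ are zero,
since otherwise the ideal generated by the $W$-orbit of $f$ would be a proper
submodule of $\Sc$. So by induction
$$
\lambda\,\beta(f,f)=\sum_i\beta(\nabla_if,\nabla_if)>0.
$$
As $\lambda\ge0$, it follows that $\beta(f,f)>0$.
\end{proof}

Let $\langle\cdot,\cdot\rangle$ be the Hermitian product on $\C[x]$ for which
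the monomials are orthonormal. For distinct $l,m\ge0$ let $U_{lm}$ be the
operator which replaces one exponent $m$ by $l$ in all possible ways:
$$
U_{lm}x^a=\sum_{i:\ a_i=m}x_i^{l-m}x^a.
$$
Its adjoint for $\langle\cdot,\cdot\rangle$ is $U_{lm}^*=U_{ml}$. Denote by
$V_a$ the span of the monomials obtained from $x^a$ by permuting the variables.
All of them have the same numbers $\mu_m$, $\nu_m$. We write $\bar m\in\{0,1\}$
for the parity of $m$.

\begin{lemma}\label{squares}
Let $W=B_N$ with parameters \eqref{param}. Then $E$ preserves each $V_a$, and on
this space
$$
\frac r2\,E=\sum_{m\ge0}\mu_m\Big((r-1)\Big\lfloor\frac m2\Big\rfloor
+s\bar m-\nu_m\Big)+\sum_{l<m,\ \bar l=\bar m}U_{lm}^*U_{lm}.
$$
\end{lemma}

\begin{proof}
Let $\sigma_{ij}$ be the transposition of $x_i$ and $x_j$. The root $e_i$
contributes $-2c_2\bar a_ix^a$ to $Ex^a$. The two roots $e_i\pm e_j$ together
contribute $-2c_1x^a$ if $\bar a_i\ne\bar a_j$, and $-2c_1(1-\sigma_{ij})x^a$ if
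$\bar a_i=\bar a_j$; the latter is zero when $a_i=a_j$. There are
$\sum\mu_m\nu_m$ pairs $i<j$ with $a_i\ne a_j$. Hence
$$
Ex^a=\sum_m\mu_m(m-2c_2\bar m-2c_1\nu_m)\,x^a
+2c_1\sum_{l<m,\ \bar l=\bar m}\ \sum_{a_i=m,\ a_j=l}\sigma_{ij}x^a .
$$
Changing an exponent $m$ to $l$, and then an exponent $l$ to $m$, either
restores the monomial or transposes two variables. Thus
$$
\sum_{a_i=m,\ a_j=l}\sigma_{ij}x^a=(U_{lm}^*U_{lm}-\mu_m)\,x^a .
$$
For a given $m$ there are $\lfloor m/2\rfloor$ values $l<m$ with
$\bar l=\bar m$. It remains to note that by \eqref{param}
\[
m-2c_2\bar m-2c_1\Big\lfloor\frac m2\Big\rfloor
=\frac2r\Big((r-1)\Big\lfloor\frac m2\Big\rfloor+s\bar m\Big).\qedhere
\]
\end{proof}

\section{Unitarity in types $B$ and $D$}\label{sec:main}

We can now prove the main result. The three cases listed in the Introduction are
contained in the cases (a), (b), (c) below, respectively.

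\begin{theorem}\label{main}
\begin{enumerate}
\item The minimal submodule $\Sc$ for $H_c(B_N)$ with parameters \eqref{param}
is unitary in each of the following cases:
\begin{enumerate}
\item[(a)] $r\in\{2,\ldots,N\}$, and $s\in\Z_{\ge0}$ or $s\ge r-2$;
\item[(b)] $r\ge N$, and $s\in\Z_{\ge0}$ or $s\ge N-1$;
\item[(c)] $r<0$ and $s\le0$.
\end{enumerate}
In particular, it is unitary for $c_1=c_2=1/r$ if $r$ is a positive even integer
or a real number with $r\ge2N$.
\item The minimal submodule $\Sc$ for $H_c(D_N)$ is unitary if $c=1/(2k)$ for a
positive integer $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{criterion} we have to show that any eigenvalue $\lambda$ of $E$ on
$\Sc$ is non-negative.

Consider the cases (a) and (b). Since $E$ commutes with the sign changes of the
variables, there is an eigenvector $f\in\Sc$ with eigenvalue $\lambda$ which is
even or odd in each variable. Choose its monomial $x^a$ as in
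Lemma~\ref{monomial}. The component $g$ of $f$ in $V_a$ is non-zero, and
$Eg=\lambda g$. Computing $\langle Eg,g\rangle$ by Lemma~\ref{squares} we obtain
$$
\frac r2\,\lambda\ge\sum_m\mu_m\Big((r-1)\Big\lfloor\frac m2\Big\rfloor
+s\bar m-\nu_m\Big).
$$
As $r>0$, it is enough to check that
\begin{equation}\label{count}
\nu_m\le(r-1)\Big\lfloor\frac m2\Big\rfloor+s\bar m
\qquad\text{whenever }\mu_m\ge1.
\end{equation}

In case (a), by Lemma~\ref{monomial}(ii), any $2j$ consecutive terms of the
sequence $\mu_0,\mu_1,\ldots$ add up to at most $(r-1)j$. This proves
\eqref{count} for $m=2j$. For $m=2j+1$ it gives
$$
\nu_m\le(r-1)j+\min(\mu_0,\mu_{m-1}).
$$
If $s\ge r-2$, then $\mu_{m-1}\le r-1-\mu_m\le s$. Otherwise
$s\in\{0,\ldots,N-1\}$, and $\mu_0\le s$ by Lemma~\ref{monomial}(i). So
\eqref{count} holds.

In case (b), the condition $\mu_m\ge1$ gives $\nu_m\le N-1\le r-1$, which proves
\eqref{count} for $m\ge2$. For $m=0$ it is trivial. For $m=1$ it says that
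$\nu_1=\mu_0\le s$. This is clear if $s\ge N-1$, and otherwise it is
Lemma~\ref{monomial}(i).

In case (c) we have $c_1<0$ and $c_2\le1/2$. By \eqref{euler}, $E$ is the sum of
the diagonal operator $x^a\mapsto\sum_i(a_i-2c_2\bar a_i)x^a$ and the operators
$|c_1|(1-\sigma_\al)$ for $\al=e_i\pm e_j$. All of them are positive
semidefinite for $\langle\cdot,\cdot\rangle$, the latter because $\sigma_\al$ is
a unitary involution. Hence $\lambda\ge0$.

The equality $c_1=c_2$ means that $s=r/2-1$, so the statement on equal
parameters follows from (a) and (b).

Finally, the Dunkl operators for $D_N$ with $c=1/(2k)$ are those for $B_N$ with
$r=2k$ and $s=k$, since then $c_2=0$. So the minimal submodule for $D_N$ lies in
the one for $B_N$, and the operator $E$ is the same for both groups. These
values of $r$ and $s$ fall under (a) or (b), hence $\lambda\ge0$.
\end{proof}

\begin{remark}
Case (a) with $r=3$ also gives the unitarity for $B_N$ with $c_1=1/3$,
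$c_2\le0$, and hence for $D_N$ with $c=1/3$, which is proved separately in
\cite[Proposition 5.18]{FS}. For $r=N\ge3$ the bound $s\ge r-2$ on non-integer
$s$ cannot be lowered, by the negative results of \cite[Section 7]{FS}.
\end{remark}

\section{Convergence of the Gaussian integral}\label{sec:gauss}

In this section $W$ is any finite Coxeter group and $c$ is any real parameter.
We prove the converse of Cherednik's observation. The regularization in the
proof is Jantzen's construction; see \cite{SA} for its use for Cherednik
algebras and for a general integral representation of the Gaussian product.

Put
$$
d\rho_t=e^{-|x|^2/2}\prod_{\al\in\RR_+}|(\al,x)|^{2t-2c(\al)}dx,\qquad
G_t(f,g)=\int_{\R^N}f\bar g\,d\rho_t,
$$
where $f,g\in\C[x]$ and $t$ is large. We use two known facts.

First, $G_t(f,g)$ is a polynomial in $t$ times the Macdonald--Mehta integral
$G_t(1,1)$, and it extends meromorphically to all $t\in\C$. For real $t$ the
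form $G_t$ is Hermitian and $W$-invariant, $x_i$ is self-adjoint, and the Dunkl
operator $\nabla_i^{c-t}$ with parameter $c-t$ has adjoint $x_i-\nabla_i^{c-t}$
(see \cite[Section 4.5]{ESG}, \cite{E}).

Second, any $W$-invariant Hermitian form on $\Sc$ for which $\nabla_i$ has
adjoint $x_i-\nabla_i$ is a multiple of $\beta(e^{\Delta/2}f,e^{\Delta/2}g)$,
where $\Delta=\sum\nabla_i^2$ (see \cite[Proposition 4.6]{ESG}).

\begin{proposition}\label{converse}
If $\Sc$ is unitary, then \eqref{gauss} holds.
\end{proposition}

\begin{proof}
Let $\delta=\prod_{\al\in\RR_+}(\al,x)^{2k}$, where $k>\max c$ is a positive
integer. Let $\Lambda$ be the set of families $f_t\in\C[x][t]$ such that
$G_t(f_t,g)$ is regular at $t=0$ for every $g\in\C[x]$. It is stable under $W$,
$x_i$ and $\nabla_i^{c-t}$, and it contains $\delta\,\C[x]$ because on this
ideal the integrals converge near $t=0$. Thus $M=\{f_0\mid f_t\in\Lambda\}$ is a
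non-zero submodule, and $\Sc\subset M$.

For $f_t,g_t\in\Lambda$ put $G(f_0,g_0)=\lim_{t\to0}G_t(f_t,g_t)$, with $t$
real. If $g_0=0$, then $g_t$ is divisible by $t$ and the limit is zero, and
likewise if $f_0=0$. So $G$ is a well defined $W$-invariant Hermitian form on
$M$, for which $\nabla_i$ has adjoint $x_i-\nabla_i$. Moreover,
$G(f,g)=\int f\bar g\,d\rho_0$ whenever $f\in\delta\,\C[x]$. By the second fact
and unitarity, $G$ is either zero or definite on $\Sc$. It is positive definite,
since $G(\delta f,\delta f)>0$ for non-zero $f\in\Sc$.

Now fix $f\in\Sc$. For any $h\in\C[x]$ the Cauchy--Schwarz inequality for
$h\delta f$ and $f$ reads
\begin{equation}\label{cs}
\Big|\int h\,\delta\,|f|^2d\rho_0\Big|^2\le
G(f,f)\int|h|^2\delta^2|f|^2d\rho_0 .
\end{equation}
The measure $\omega=(\delta+\delta^2)|f|^2\rho_0$ is finite and has Gaussian
decay, so polynomials are dense in $L^2(\omega)$. Indeed, if $u$ is orthogonal
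to them, then the Fourier transform of $u\omega$ is entire with zero Taylor
series, so $u=0$. By continuity, \eqref{cs} holds for all $h\in L^2(\omega)$.
Take $h$ equal to $1/\delta$ where $\delta>\varepsilon>0$, and to zero
elsewhere. This gives
$$
\int_{\delta>\varepsilon}|f|^2d\rho_0\le G(f,f),
$$
and \eqref{gauss} follows as $\varepsilon\to0$.
\end{proof}

\begin{corollary}
The Gaussian integral converges on $\Sc$ in all the cases of
Theorem~\ref{main}.
\end{corollary}

\begin{thebibliography}{FJMM}

\bibitem[BH]{BH} B.\,A.~Bernevig, F.\,D.\,M.~Haldane, \emph{Generalized
clustering conditions of Jack polynomials at negative Jack parameter $\alpha$},
arXiv:0711.3062.

\bibitem[Ciu]{Ciu} D.~Ciubotaru, \emph{Dirac cohomology for symplectic
reflection algebras}, Selecta Math. 22 (2016); arXiv:1502.05671.

\bibitem[D]{D} C.\,F.~Dunkl, \emph{Differential-difference operators associated
to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.

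\bibitem[EHW]{EHW} T.~Enright, R.~Howe, N.~Wallach, \emph{A classification of
unitary highest weight modules}, in: Representation theory of reductive groups,
Progr. Math. 40, Birkh\"auser, 1983, 97--143.

\bibitem[E]{E} P.~Etingof, \emph{Supports of irreducible spherical
representations of rational Cherednik algebras of finite Coxeter groups},
Adv. Math. 229 (2012); arXiv:0911.3208.

\bibitem[EG]{EG} P.~Etingof, V.~Ginzburg, \emph{Symplectic reflection algebras,
Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math.
147 (2002), 243--348.

\bibitem[ESG]{ESG} P.~Etingof, E.~Stoica, with an appendix by S.~Griffeth,
\emph{Unitary representations of rational Cherednik algebras}, Represent. Theory
13 (2009), 349--370; arXiv:0901.4595.

\bibitem[FJMM]{FJMM} B.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin, \emph{A
differential ideal of symmetric polynomials generated by Jack polynomials at
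$\beta=-(r-1)/(k+1)$}, Int. Math. Res. Not. (2002), 1223--1237.

\bibitem[F]{F} M.~Feigin, \emph{Generalized Calogero--Moser systems from
rational Cherednik algebras}, Selecta Math. 18 (2012); arXiv:0809.3487.

\bibitem[FS]{FS} M.~Feigin, C.~Shramov, \emph{On unitary submodules in the
polynomial representations of rational Cherednik algebras}, Int. Math. Res. Not.
(2012); arXiv:1010.4245.

\bibitem[Gr1]{Gr1} S.~Griffeth, \emph{Unitary representations of cyclotomic
rational Cherednik algebras}, J. Algebra 512 (2018); arXiv:1106.5094.

\bibitem[Gr2]{Gr2} S.~Griffeth, \emph{Subspace arrangements and Cherednik
algebras}, arXiv:1905.08713.

\bibitem[SA]{SA} S.~Shelley-Abrahamson, \emph{The Dunkl weight function for
rational Cherednik algebras}, Selecta Math. 26 (2020), article 8;
arXiv:1803.00440.

\end{thebibliography}

\end{document}
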